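\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{Strong stability of kernel bundles on general curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Butler's conjecture for linear series survives all Frobenius pullbacks: in every positive characteristic, the kernel bundle of a very general Brill--Noether curve of genus $g\geq 2$ and degree $d$ in $\PP^r$ is strongly stable, unless $g=2$ and $d=2r$. It follows that the Hilbert--Kunz multiplicity of a very general curve of positive genus equals $d(r+1)/2r$ in every degree. The proof rests on a non-archimedean maximum principle for bundles with irrational parabolic weights.
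\end{abstract}

\maketitle

\section{Introduction}

For a projective curve in characteristic $p$, it is natural to ask whether the relations among the $p^e$-th powers of the coordinates occur in the degrees predicted by Riemann--Roch. This is a question about the stability of the Frobenius pullbacks of one vector bundle. We settle the stability question for very general curves of every genus $g\geq 2$ and every degree.

Let $k$ be an uncountable algebraically closed field of characteristic $p>0$. A base point free linear series $(L,V)\in G^r_d(C)$ on a smooth curve of genus $g$ has a \emph{kernel bundle} $M_V$ of rank $r$ and degree $-d$, defined by
$$0\longrightarrow M_V\longrightarrow V\otimes \OO_C\longrightarrow L\longrightarrow 0.$$
For $q=p^e$, write $\Fr_q$ for the $e$-th iterate of the absolute Frobenius. A bundle is \emph{strongly (semi)stable} if all its pullbacks under the maps $\Fr_q$ are (semi)stable. When $\rho(g,r,d)=(r+1)(d-r)-rg\geq 0$, we follow \cite{FL} in calling $(C,L,V)$ a \emph{Brill--Noether (BN) curve} if it lies in the component of the stack of linear series which dominates $\mathcal{M}_g$.

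Ordinary stability is well understood. Ein and Lazarsfeld \cite{EL} proved it for complete series of degree $d\geq 2g+1$, and Butler \cite{Bu} conjectured (semi)stability for general BN curves. Bhosle, Brambila-Paz and Newstead \cite{BBN} obtained semistability in characteristic zero. Farkas and Larson \cite{FL} then proved stability in all characteristics for $g\geq 2$ and $(g,d)\neq (2,2r)$. A recent approach through $K3$ surfaces can be found in \cite{FNO}.

Strong stability is far more delicate. For instance, Benoist \cite{Be} showed that the kernel bundle of the tricanonical series on the genus $2$ curve $z^2=x^6+y^6$ is strongly semistable precisely when $p\equiv \pm 1 \bmod 8$. For very general BN curves, Farkas and Larson \cite[Theorems 1.4 and 1.5]{FL} proved strong semistability when $g\geq 1$ and $d\geq 2r$. They also proved strong stability in three parts of that range: for $g\geq r+1$ and $r\mid d$; for $g\geq 2$, $d>2r$ and $p\nmid r$; and for $g\geq r+2$ and $d\geq 3r$. A complete series satisfies $d\geq 2r$ only if $d\leq 2g$, so none of the bundles in the theorem of Ein and Lazarsfeld is covered by these results. Our main theorem removes all the restrictions.

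\begin{thm}\label{thm:main}
Let $(C,L,V)$ be a very general Brill--Noether curve of genus $g\geq 2$ and degree $d$ in $\PP^r$, where $r\geq 2$. Then $M_V$ is strongly stable, unless $g=2$ and $d=2r$.
\end{thm}

The exception is necessary, since in that case $\omega_C^{\vee}$ maps nontrivially to $M_V$. Concretely, write $V^{[q]}$ for the space of $q$-th powers of the elements of $V$. Outside the exceptional case, Theorem \ref{thm:main} implies that for every $q$ and \emph{every} line bundle $N$ on $C$, the multiplication map
$$V^{[q]}\otimes H^0(C,N)\longrightarrow H^0(C,L^q\otimes N)$$
is injective when $\deg N\leq qd/r$ and surjective when $\deg N\geq qd/r+2g-2$. Moreover, by \cite{RR}, all tensor, symmetric and exterior powers of $M_V$ are semistable, however small $p$ is. We make no claim about Raynaud's vanishing condition for the exterior powers. In particular, we do not decide the Minimal Resolution property in the range $2r-r/g<d<2r$ left open in \cite{FL}.

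\vskip 6pt
\noindent {\bf Hilbert--Kunz multiplicities of general curves.}
\vskip 4pt

\noindent Setting $R:=\bigoplus_{j\geq 0}H^0(C,L^j)$, the Hilbert--Kunz multiplicity of the series is
$$e_{\mathrm{HK}}(C,V):=\lim_{q\to\infty} q^{-2}\dim_k R/V^{[q]}R.$$
When $V$ is very ample, this is the Hilbert--Kunz multiplicity of the coordinate ring of $C\subseteq \PP^r$. It has been computed for general plane curves \cite{BC} and for elliptic normal curves \cite{FT}. Brenner \cite{Br} and Trivedi \cite{Tr} proved that it is at least $d(r+1)/2r$, with equality exactly when $M_V$ is strongly semistable. Strong semistability for $g=1$ and for $(g,d)=(2,2r)$ is contained in \cite[Theorems 1.2 and 1.4, Lemma 6.1]{FL}. Theorem \ref{thm:main} therefore yields:

\begin{thm}\label{thm:hk}
A very general Brill--Noether curve of genus $g\geq 1$ and arbitrary degree $d$ in $\PP^r$, where $r\geq 2$, satisfies
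$$e_{\mathrm{HK}}(C,V)=\frac{d(r+1)}{2r}.$$
\end{thm}

\vskip 6pt
\noindent {\bf Degenerations with irrational weights.}
\vskip 4pt

\noindent The method of \cite{FL} is to specialize to a nodal curve on each component of which $M_V$ is strongly semistable. For $d<2r$ the obvious candidates fail. Two components which both span $\PP^r$ have total degree at least $2r$. On an irreducible curve in $\PP^r$, a node with branches $P$ and $Q$ produces a destabilizing subsheaf $\OO(P+Q)\subseteq M_V^{\vee}$ on the normalization.

We instead regard a smoothing of $C/(P\sim Q)$ as a curve over a valued field, and put a norm on $V$ which varies along the annulus lying over the node. A maximum principle then compares subbundles of all Frobenius pullbacks of $M_V$ at once with subbundles of a parabolic bundle on $C$ (Proposition \ref{prop:handle}). This parabolic bundle is an extension of line bundles by a kernel bundle with weights. It is only semistable, but crossing the annulus shifts its Jordan--H\"older factors. If the weights are irrational, no proper subbundle is compatible with the shift (Proposition \ref{prop:stable}). We obtain an induction on the genus which ends on a Tate curve (Proposition \ref{prop:tate}).

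Comparing sizes of sections along a skeleton is the idea behind the tropical independence method of Jensen and Payne \cite{JP}. Our weights are real analogues, in the sense of \cite{MS}, of the modifications along pointing bundles used in \cite{FL}.

\section{Weighted bundles and strong stability}\label{sec:weights}

Let $C$ be a smooth projective curve over an algebraically closed field $\kappa$ of characteristic $p$, and let $\FF_C$ be the perfect closure of $\kappa(C)$. Each $x\in C$ defines a valuation $\ord_x\colon \FF_C^{*}\to \ZZ[1/p]$.

\begin{defi}
A \emph{weighted bundle} on $C$ is a finite-dimensional $\FF_C$-vector space $M$ together with functions $v_x$, for $x\in C$, each of the form
$$v_x(\tau)=\min_l\,(\ord_x\tau_l-c_l),\qquad c_l\in \RR,$$
in suitable linear coordinates $\tau_l$. We require that one coordinate system, with all $c_l=0$, works for almost all $x$. A morphism is a linear map which decreases no $v_x$.
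\end{defi}

Subspaces, quotients and exterior powers inherit this structure. We set $\deg M:=\sum_x v_x(\sigma)$, where $\sigma$ generates $\det M$. We call $M$ \emph{strongly stable} (respectively \emph{strongly semistable}) if every nonzero proper subspace has slope less than (respectively at most) that of $M$. For an ordinary vector bundle this is the usual notion. Indeed, the subspaces defined over $\kappa(C)^{1/q}$ are the subbundles of its pullback under $\Fr_q$, with degrees divided by $q$.

The degree is additive in exact sequences. A bijective morphism cannot lower the degree, and preserves it only if it is an isomorphism. As usual, it follows that the strongly semistable weighted bundles of a given slope form an abelian category, whose simple objects are the strongly stable ones.

\subsection{Dominant sets and active coordinates.}
For a real divisor $B=\sum B(x)\cdot x$, let $\OO(-B)$ be $\FF_C$ with $v_x=\ord_x-B(x)$. Two such objects are isomorphic exactly when their divisors differ by the divisor of an element of $\FF_C^*$.

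Let $F\subseteq \bigoplus_{l\in \Lambda}\OO(-B_l)$ be a subspace with Pl\"ucker coordinates $\sigma_I$. We write $B_I:=\sum_{l\in I}B_l$, and similarly for other sums over $I$. Then $\deg F=\deg D$, where
\begin{equation}\label{eq:D}
D(x):=\min_I\,\bigl(\ord_x\sigma_I-B_I(x)\bigr).
\end{equation}
A set $I$ attaining this minimum is \emph{dominant} at $x$. The coordinate $\tau_j$ is \emph{active} on $F$ at $x$ if $\ord_x\tau_j-B_j(x)=v_x(\tau)$ for some nonzero $\tau\in F$. Let $I$ be dominant. By Cramer's rule, $\tau_j$ is active for every $j\in I$. For $j\notin I$, it is active if and only if replacing some element of $I$ by $j$ gives another dominant set.

\subsection{Weighted kernel bundles.}
Let $s_l$, for $l\in \Lambda$, be sections of a line bundle $L$, not all zero, and let $B_l$ be effective real divisors. The associated \emph{weighted kernel bundle} is
$$M:=\Bigl\{\tau\in \bigoplus_{l}\OO(-B_l):\ \sum_l \tau_ls_l=0\Bigr\}.$$
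Its Pl\"ucker coordinates are proportional to the $\pm s_l$, so
\begin{equation}\label{eq:deg}
\deg M=-\deg L-\sum_l\deg B_l+\sum_x\min_l\,\bigl(\ord_xs_l+B_l(x)\bigr).
\end{equation}
The last sum is non-negative, and we call $M$ \emph{regular} if it vanishes. We record two observations.
\begin{enumerate}
\item[(a)] If $M$ is regular and $B_j(x)>0$, then $\tau_j$ is active on $M$ at $x$. Indeed, choose $l$ with $s_l(x)\neq 0$ and $B_l(x)=0$, and take $\tau_j=1$, $\tau_l=-s_j/s_l$, with all other coordinates zero.
\item[(b)] If $s_j$ is the only section not vanishing at $x$, then $\ord_x\tau_j-1\geq \min_{l\neq j}\ord_x\tau_l$ on $M$. Hence changing $B_j(x)$ from $0$ to $1$ does not change the valuations on $M$.
\end{enumerate}

Suppose that $y,z\in C$ impose independent conditions on a linear series $(L,V)$. Choose a basis of $V$ in which exactly one vector is nonzero at $z$ and exactly one is nonzero at $y$. The corresponding coordinates are the evaluation functionals $\ev_z$ and $\ev_y$. Giving them the weights $A$ and $B$, and all other coordinates the weight zero, we obtain a weighted kernel bundle
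$$M_V\langle A\to z\rangle\langle B\to y\rangle,\qquad
v_x(\tau)=\min\bigl\{\ord_x\tau,\ \ord_x\ev_z(\tau)-A(x),\ \ord_x\ev_y(\tau)-B(x)\bigr\}.$$

\begin{lm}\label{lm:open}
Fix the genus, the degree, the dimension of $V$, and the coefficients of $A$ and $B$ at a collection of distinct marked points which includes $y$ and $z$. Suppose that $M_V\langle A\to z\rangle\langle B\to y\rangle$ is regular and strongly stable for one choice of the data with $H^1(L)=0$, over some algebraically closed field of characteristic $p$. Then the same holds for a very general choice.
\end{lm}

\begin{proof}
The data form an irreducible stack over $\bar{\mathbf F}_p$, on which regularity is an open condition. On the regular locus, the functionals which carry a weight at a marked point are part of a frame of $M_V^{\vee}$ near that point. Hence for each $q$ the pullbacks under $\Fr_q$ form a family of parabolic bundles of constant type. The integral parts of $qA$ and $qB$ give elementary modifications, and the fractional parts give the parabolic weights. Parabolic stability is open, by the usual Quot scheme argument, and is unaffected by extension of algebraically closed fields. Now intersect over all $q$.
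\end{proof}

\section{Strong stability under the smoothing of a node}\label{sec:handle}

We fix a rational number $0<\eps\leq 1$, an integer $m\geq 1$ and real numbers $\alpha,\beta>0$ with
\begin{equation}\label{eq:sum}
\alpha+\beta+(m-1)\eps=1.
\end{equation}
Set $b_{-1}:=0$, $b_m:=1$ and $b_i:=\beta+i\eps$ for $0\leq i<m$. This sequence is strictly increasing. For $0\leq i\leq m$ put
$$a_i:=1-b_{i-1}\qquad\text{and}\qquad \xi_i:=\frac{b_i}{a_i+b_i}.$$
Then $a_0=1$, $a_m=\alpha$ and $0=:\xi_{-1}<\xi_0<\cdots<\xi_m<\xi_{m+1}:=1$.

Let $C$ be a curve of positive genus over $\kappa$, let $P\neq Q$ be points of $C$, and let $\bar L$ be a line bundle with $H^1(\bar L(-P-Q))=0$. Let $\Lambda=\{0,\ldots,m\}\sqcup\Lambda'$, and let $\bar s_l$, for $l\in \Lambda$, be sections of $\bar L$. We assume that only $\bar s_0$ is nonzero at $P$, that only $\bar s_m$ is nonzero at $Q$, and that $\bar s_1=\cdots=\bar s_{m-1}=0$. We treat two situations simultaneously.
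\begin{itemize}
\item \emph{Case A.} There are no further data.
\item \emph{Case B.} We are also given an index $*\in \Lambda'$, a point $\bar y$ at which only $\bar s_*$ is nonzero, effective real divisors $\bar A$ and $\bar B$ supported away from $P$ and $Q$, and a number $\gamma\geq 0$. We put $a_*:=\gamma(1-\xi_0)$ and $b_*:=\gamma\xi_0$.
\end{itemize}
For all remaining $l\in \Lambda'$, put $a_l=b_l=0$. Let $\bar M$ be the weighted kernel bundle of the $\bar s_l$ with weights $\bar B_l:=a_lP+b_lQ$, except that in Case B we add $\bar A$ to $\bar B_0$ and $\bar B$ to $\bar B_*$.

Let $K\supseteq \kappa((t))$ be a complete algebraically closed valued field with residue field $\kappa$ and value group $\RR$, normalized by $\log|t|=-1$.

\begin{prop}\label{prop:handle}
There exist a smooth curve $X$ over $K$ of genus $g(C)+1$, a non-special line bundle $L$ of degree $\deg \bar L+m$, and sections $s_l$ of $L$, for $l\in \Lambda$, with the following properties.
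\begin{enumerate}
\item In Case B there are lifts $y,A,B$ of $\bar y,\bar A,\bar B$, each point of $C$ involved being lifted to a single point of $X$, and there is one further point $z$. Only $s_*$ is nonzero at $y$, and only $s_0$ is nonzero at $z$.
\item Let $M$ be the weighted kernel bundle of the $s_l$, with no weights in Case A and with the weights $B_0=A$ and $B_*=B+\gamma z$ in Case B. Every subspace $F\subseteq M$ has a reduction $\bar F\subseteq \bar M$ of the same dimension, and $\deg F\leq \deg \bar F$.
\item If $\deg F=\deg \bar F$, then for $1\leq j\leq m$,
\begin{equation}\label{eq:shift}
\tau_j \text{ is active on } \bar F \text{ at } P\iff \tau_{j-1} \text{ is active on } \bar F \text{ at } Q.
\end{equation}
\end{enumerate}
\end{prop}

The proof occupies the next three subsections.

\subsection{Convex functions on the interval.}
On $[0,1]$ define
$$u_l(\xi):=\max\{-a_l\xi,\,-b_l(1-\xi)\}\leq 0.$$
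These functions vanish at both endpoints. For $0\leq i\leq m$, the only break of $u_i$ is at $\xi_i$. The slope of $u_*$ jumps by $\gamma$ at $\xi_0$.

Let $\theta$ be the convex function with $\theta(0)=0$ which has slope $i+b_i$ on $[\xi_i,\xi_{i+1}]$, for $-1\leq i\leq m$. Set $\Theta:=\theta(1)$. The function $\theta-u_i$ is convex, with breaks exactly at the $\xi_j$ for $0\leq j\leq m$, $j\neq i$. Thus it agrees on $[\xi_{i-1},\xi_{i+1}]$ with an affine function $\ell_i$ of slope $i$, and is strictly larger elsewhere. In particular, $\ell_0=0$ and $\ell_m(\xi)=\Theta-m(1-\xi)$, which gives $0<\Theta<m$. Finally, let
$$\eta(\xi):=\max\{-\xi,\ \Theta-(m+1)(1-\xi)\}.$$
Then $\eta\leq \theta$, with strict inequality on $(\xi_0,\xi_m)$.

\subsection{The construction of the linear series.}
Let $X$ be the generic fibre over $K$ of a smoothing of $C/(P\sim Q)$ with local equation $ww'=t$ at the node, where $w$ is a parameter at $P$. The points reducing to the node form an annulus. We call $\xi=-\log|w|\in(0,1)$ the \emph{position} of such a point.

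We use the slope formula, see \cite{BPR}. For $f\in K(X)^*$, the Gauss norms along the annulus define a continuous piecewise affine function $\log|f|$ on $[0,1]$. Its value at both endpoints is the logarithm of the norm of $f$ along $C$. The jump of its slope at $\xi$ is the degree of the part of $\dv f$ at position $\xi$. If $f$ has norm one along $C$, with reduction $\bar f$, then the slopes at $0$ and $1$ are $-\ord_P\bar f$ and $\ord_Q\bar f$. Moreover, the part of $\dv f$ reducing to a point $x\neq P,Q$ has degree $\ord_x\bar f$. All of this extends to $\FF_X$ by taking $p$-power roots.

Lift a divisor of $\bar L$ disjoint from $P$ and $Q$ to a divisor $G$ on $X$. Choose a point $o$ at position $1-\Theta/m$, and set $L:=\OO_X(G+mo)$. On the annulus we trivialize $L$ by sending a rational function $s$ to $s\cdot(1-w(o)/w)^m$. Let $h_s$ be the logarithmic norm of $s$ in this trivialization. If $s$ has norm one along $C$, then $h_s(0)=0$ and $h_s(1)=\Theta$, and the slopes at the endpoints are $-\ord_P\bar s$ and $m+\ord_Q\bar s$.

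Put $\phi_l:=\eta$ for $l\in \Lambda'$, and $\phi_i:=\max\{\ell_i,\eta\}$ for $0\leq i\leq m$. Each of these functions $\phi$ is convex with integral slopes, and satisfies $\phi(0)=0$ and $\phi(1)=\Theta$. Its slopes at the endpoints are $-a$ and $m+b$, where $a,b\in\{0,1\}$. Here $a=0$ only for $\phi_0$, and $b=0$ only for $\phi_m$.

Insert at the node a chain of rational curves, one for each break of $\phi$. The condition $h_s\leq \phi$ defines an extension of $L$ to this model. It restricts to $\bar L(-aP-bQ)$ on $C$, and its degree on each rational curve is the corresponding positive jump of the slope. The restriction to the chain, twisted down by the two ends, has no $H^1$. Since also $H^1(\bar L(-aP-bQ))=0$, the special fibre has no $H^1$. Therefore $L$ is non-special, every section on $C$ extends to the special fibre, and every section on the special fibre lifts to the model. If a section is nonzero at a node, its lift satisfies $h_s=\phi$ on the corresponding interval.

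For $l\in \Lambda'\cup\{0,m\}$, let $s_l$ be a lift of $\bar s_l$ using $\phi_l$. For $0<i<m$, the chain attached to $\phi_i$ has two components, and we let $s_i$ lift a section which vanishes on $C$ but not at the middle node. Setting $H_l:=h_{s_l}+u_l$, we obtain
\begin{equation}\label{eq:H}
\begin{aligned}
&H_l\leq \theta \ \text{ on } [0,1] &&\text{for all } l,\\
&H_i=\theta \ \text{ on } [\xi_{i-1},\xi_{i+1}] &&\text{for } 0\leq i\leq m,\\
&H_l<\theta \ \text{ on } (\xi_i,\xi_{i+1}) &&\text{for } 0\leq i<m \text{ and } l\neq i,i+1.
\end{aligned}
\end{equation}

In Case B, choose any lifts $y,A,B$ as in (1), and any point $z$ at position $\xi_0$. Since $h_{s_0}=0$ near $\xi_0$, the value $s_0(z)$ is a unit. For $l\neq 0$, replace $s_l$ by the section $s_l-c_ls_0$ which vanishes at $z$. Then $\log|c_l|\leq \phi_l(\xi_0)$. For $l\in\Lambda'$, this bound equals $\theta(\xi_0)<0$, the strict minimum of $\theta$. For $1\leq l\leq m$, it is at most $(\theta-u_l)(\xi_0)<0$, the strict minimum of $\theta-u_l$. As $h_{s_0}\leq\max\{0,\eta\}$, we get $h_{c_ls_0}+u_l<\theta$ away from $\xi_0$. Thus neither \eqref{eq:H} nor the reductions $\bar s_l$ are affected.

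We now have $h_{s_*}\leq\max\{\eta,-\xi_0\}\leq\theta$. For $l\neq *$, subtract from $s_l$ the multiple of $s_*$ which makes it vanish at $y$. The coefficient has norm less than one, so again \eqref{eq:H} and the reductions are unaffected. Since $s_*(z)=0$, this proves (1).

\subsection{The maximum principle.}
Let $F\subseteq M$ have Pl\"ucker coordinates $\sigma_I$, scaled so that their largest norm along $C$ is one. Their reductions $\bar\sigma_I$ are the Pl\"ucker coordinates of a subspace $\bar F\subseteq \bar M$. Let $D$ and $\bar D$ be the divisors \eqref{eq:D} of $F$ and $\bar F$, and put
$$f_I:=\log|\sigma_I|-u_I\qquad\text{and}\qquad f:=\max_I f_I.$$
For each $J\subseteq \Lambda$ with $|J|=\dim F-1$, we have the relation $\sum_{l\notin J}\pm s_l\sigma_{J\cup l}=0$. Its $l$-th term has logarithmic norm
\begin{equation}\label{eq:terms}
H_l+f_{J\cup l}+u_J,
\end{equation}
and no term can be strictly larger than all the others. Hence \eqref{eq:H} gives
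\begin{equation}\label{eq:chart}
f=\max_{I\not\ni i}f_I\quad\text{ on } T_i:=(\xi_{i-1},\xi_{i+1}),\qquad 0\leq i\leq m.
\end{equation}

Write $D[\xi]$ for the degree of the part of $D$ at position $\xi$. If $i\notin I$, the slope of $f_I$ jumps at $\xi\in T_i$ by $(\dv\sigma_I-B_I)[\xi]\geq D[\xi]$. The intervals $T_i$ cover $(0,1)$. By \eqref{eq:chart}, the slope of $f$ therefore jumps by at least $D[\xi]$ at every $\xi$. At the endpoints, the slope formula gives $f'(0)=-\bar D(P)$ and $f'(1)=\bar D(Q)$. Consequently
$$\sum_{\xi}D[\xi]\leq \bar D(P)+\bar D(Q).$$
For $x\neq P,Q$, the part of $D$ reducing to $x$ has degree at most $\ord_x\bar\sigma_I-\bar B_I(x)$ for every $I$, hence at most $\bar D(x)$. Adding these inequalities proves (2).

Suppose that $\deg F=\deg \bar F$. Then the slope of $f$ jumps by exactly $D[\xi]$ at every $\xi$. For $i\notin I$, the function $f_I-f\leq 0$ is therefore convex on $T_i$, so it vanishes there either everywhere or nowhere. Let $\cB_i$ be the collection of those $I\not\ni i$ for which it vanishes.

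On $T_i\cap T_{i+1}$, comparing \eqref{eq:H} with \eqref{eq:terms} shows that for $i,i+1\notin J$ we have $f_{J\cup i}=f$ if and only if $f_{J\cup(i+1)}=f$. Thus $\cB_{i+1}$ is obtained from $\cB_i$ by writing $i$ in place of $i+1$. It follows that $\cB_m$ is obtained from $\cB_0$ by the substitution $j\mapsto j-1$ for $1\leq j\leq m$. Now $\cB_0$ consists of the sets which are dominant for $\bar F$ at $P$ and avoid $0$, while $\cB_m$ consists of those which are dominant at $Q$ and avoid $m$. Both collections are non-empty, so the description of active coordinates in Section \ref{sec:weights} yields \eqref{eq:shift}. \hfill $\Box$

\subsection{A criterion for strong stability.}
Let $N:=\{1,\ldots,m-1\}$ in Case A and $N:=\{0,\ldots,m-1\}$ in Case B. Put $U_i:=\OO(-\bar B_i)$ for $i\in N$, and
$$M':=\{\tau\in\bar M:\ \tau_i=0 \text{ for all } i\in N\}.$$
We view $M'$ as the weighted kernel bundle of the $\bar s_l$ with $l\notin N$, regarded as sections of $\bar L$ in Case A and of $\bar L(-P)$ in Case B. In doing so we drop the weights $a_0P$ and $b_mQ$, as observation (b) permits.

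\begin{prop}\label{prop:stable}
Suppose that $\alpha$ is irrational, that $P-Q$ is not torsion, and that $M'$ is regular and strongly stable, of rank at least $2$ and slope $-1-\eps$. In Case B, suppose also that $\bar A=(\eps-\beta)x$ for a point $x$, and that $\deg \bar B+\gamma<1$. Then $M$ is regular and strongly stable of slope $-1-\eps$, and the $s_l$ are linearly independent.
\end{prop}

\begin{proof}
Each $U_i$ has degree $-1-\eps$. The $U_i$ are pairwise non-isomorphic: for $i,j\geq 1$ the divisor $\bar B_i-\bar B_j$ is a nonzero rational multiple of $P-Q$, and in Case B only $U_0$ has an irrational weight at $x$.

Let $\omega$ be the total degree of the weights on $X$. Formula \eqref{eq:deg} and the regularity of $M'$ give
$$\deg\bar M=-\deg L-\omega=\deg M'+\sum_{i\in N}\deg U_i.$$
Thus $\bar M/M'=\bigoplus_{i\in N}U_i$, and $\bar M$ is strongly semistable of slope $-1-\eps$. By \eqref{eq:deg} and Proposition \ref{prop:handle}, we have $-\deg L-\omega\leq\deg M\leq \deg \bar M$. Hence $M$ is regular, and is strongly semistable of the same slope. A linear relation among the $s_l$ would span a line in $M$ of degree at least $-\omega>-1-\eps$, so there is none.

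Now let $0\neq F\subseteq M$ have slope $-1-\eps$. Then $\bar F$ has the same slope, and \eqref{eq:shift} holds. The intersection $\bar F\cap M'$ is either $0$ or $M'$. The image of $\bar F$ in $\bigoplus_{i\in N} U_i$ is $\bigoplus_{i\in S}U_i$ for some $S\subseteq N$, and it carries the quotient valuations. Consequently, at any point of $C$, a coordinate $\tau_i$ with $i\in N$ is active on $\bar F$ precisely when $i\in S$.

If $N=\emptyset$, then $\bar F=\bar M$ and we are done. Otherwise \eqref{eq:shift} shows that $S=\emptyset$ or $S=N$, and that $\tau_m$ is active on $\bar F$ at $P$ if and only if $S=N$. If $S=\emptyset$, then $\bar F=M'$, which contradicts observation (a). Hence $S=N$, and it remains to rule out $\bar F\cap M'=0$.

In that case $\bar F\cong\bigoplus_{i\in N}U_i$. The subspace $\{\tau_1=\cdots=\tau_{m-1}=0\}$ is a direct summand of $\bar M$. Its Jordan--H\"older factors are $M'$ and, in Case B, also $U_0$. Each summand $U_i\subseteq\bar F$ with $i\geq 1$ thus projects to zero in it, so $\tau_m$ vanishes on that summand. On the summand $U_0$, if it is present, $v_P$ takes values in $\ZZ[1/p]$, whereas $\ord_P\tau_m-\alpha$ is irrational or infinite. Hence $\tau_m$ is not active on $\bar F$ at $P$, a contradiction. We conclude that $F=M$.
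\end{proof}

\section{Weighted kernel bundles on elliptic curves}

We keep the rational number $0<\eps\leq 1$ fixed, but no longer assume \eqref{eq:sum}.

\begin{defi}
A tuple $(g,e,n,\alpha,\beta)$, where $g,e,n$ are integers, is \emph{admissible} if $1\leq g\leq e$, the numbers $\alpha,\beta\in(0,\eps)$ are irrational, and
$$e+\alpha+\beta=n\eps.$$
For a non-special $g^n_{n+e}$ on a curve of genus $g$, we consider two kinds of weighted kernel bundles.
\begin{itemize}
\item \emph{Type I}: $M_V\langle \alpha x\to z\rangle\langle B\to y\rangle$, where $x\neq z$, $y=x$ and $B=\beta z$.
\item \emph{Type II}: $M_V\langle \alpha x\to z\rangle\langle B\to y\rangle$, where $x,y,z,x_3,\ldots,x_h$ are distinct points, and $B=\beta_1x+\beta_2z+\sum_{j\geq 3}\beta_jx_j$ for fixed numbers $\beta_j\geq 0$ with sum $\beta$.
\end{itemize}
\end{defi}

Admissibility implies $n>e\geq 1$. A regular bundle of either type has slope $-1-\eps$.

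\begin{prop}\label{prop:tate}
Let $(1,e,n,\alpha,\beta)$ be admissible. A very general bundle of Type II is regular and strongly stable. The same holds for Type I, provided that $\eps<1$ and $n\geq 3$.
\end{prop}

\begin{proof}
By Lemma \ref{lm:open}, one example suffices. Let $J:=K^*/t^{\ZZ}$ and $J':=K^*/t^{n\ZZ}$, and let $\pi\colon J'\to J$ be the natural \'etale cyclic cover. The position of $\zeta\in K^*$ is $-\log|\zeta|$. As in Oda's description of bundles on elliptic curves \cite{O}, we shall take $M_V^{\vee}$ to be the direct image of a line bundle on $J'$.

\vskip 4pt
\emph{Step 1: the positions of the marked points.} Set $\varrho:=1$ for Type II, and $\varrho:=1+\delta$ with $\delta>0$ small for Type I. Thus $1\leq \varrho\leq n-1$. Let $\Phi\colon\RR\to\RR$ be the function which equals $(\eps\xi^2-\alpha|\xi|)/2$ near $0$ and satisfies
$$\Phi''=\eps\,d\xi-\alpha\,\delta_{n\ZZ}-\beta\,\delta_{\varrho+n\ZZ}.$$
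The atoms are at mutual distance at least one, so
$$\Phi(\xi+1)-2\Phi(\xi)+\Phi(\xi-1)\geq\eps-\max\{\alpha,\beta\}>0.$$
Suppose that real numbers $\lambda_z,\lambda_y$ satisfy
\begin{equation}\label{eq:lambda}
|\lambda_z|<\frac{\eps-\alpha}{2}\qquad\text{and}\qquad \Bigl|\lambda_y-\eps\varrho+\frac{\alpha+\beta}{2}\Bigr|<\frac{\eps-\beta}{2}.
\end{equation}
Comparing with the two neighbouring values, we see that $\lambda_z\xi-\Phi(\xi)$ has its unique maximum on $\ZZ$ at $0$. Likewise $\lambda_y\xi-\Phi(\xi)$ has its unique maximum on $\varrho+\ZZ$ at $\varrho$.

Modulo $\ZZ$, place $x$ at position $0$, and place $z$ and the $x_j$ at position $\varrho$. Write $p_y,p_z\in\RR/\ZZ$ for the positions of $y$ and $z$. We can arrange that \eqref{eq:lambda} holds together with
\begin{equation}\label{eq:abel}
\lambda_z+p_z\equiv\lambda_y+p_y \pmod{\ZZ}.
\end{equation}
For Type II we simply choose $p_y$ accordingly. For Type I, where $p_y=0$, it is enough that $\lambda_y-\lambda_z=\delta$. Under \eqref{eq:lambda} this difference ranges over the interval $(\eps\delta,\ \eps\delta+2\eps-\alpha-\beta)$. Since $\eps<1$, this interval contains $\delta$ when $\delta$ is small.

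\vskip 4pt
\emph{Step 2: the linear series.} For $\bullet\in\{y,z\}$, define the $n$-periodic function
$$G_\bullet(\xi):=\max_{j\in\ZZ}\,\bigl(\lambda_\bullet(\xi+jn)-\Phi(\xi+jn)\bigr).$$
We have $\Phi(\xi+n)-\Phi(\xi)=e\xi+c$ for a constant $c$. Hence, on $\RR/n\ZZ$,
$$G_\bullet''=e\,\delta_{c_\bullet}+\alpha\,\delta_0+\beta\,\delta_\varrho-\eps\,d\xi,\qquad\text{where } c_\bullet:=(n\lambda_\bullet-c)/e.$$
The uniqueness of the maxima in Step 1 shows that $c_z\not\equiv 0$ and $c_y\not\equiv\varrho$ modulo $n$.

Choose effective divisors $D_\bullet$ of degree $e$ on $J'$, supported at position $c_\bullet$. By \eqref{eq:abel}, the sums of the positions of $\pi^*z+D_z$ and of $\pi^*y+D_y$ agree modulo $n$. After multiplying one point of $D_y$ by a unit, these two divisors are linearly equivalent. They are then the divisors of sections $\psi_z$ and $\psi_y$ of a line bundle $\mathcal N$ of degree $n+e$.

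By the slope formula, there is a norm on $\mathcal N$ along the circle $\RR/n\ZZ$ such that every rational section $\psi$ satisfies
$$(\log\|\psi\|)''=\dv\psi+\alpha\,\delta_0+\beta\,\delta_\varrho-(1+\eps)\,d\xi,$$
where points are replaced by their positions. The function $\log\|\psi_\bullet\|-G_\bullet$ is $1$-periodic. Therefore
\begin{equation}\label{eq:peak}
\|\psi_z\|(0)>\|\psi_z\|(j)\quad\text{and}\quad \|\psi_y\|(\varrho)>\|\psi_y\|(\varrho+j)\qquad\text{for } j\in\ZZ\smallsetminus n\ZZ.
\end{equation}

The bundle $E:=\pi_*\mathcal N$ is semistable, since $\pi^*E$ is a sum of line bundles of equal degree. Its slope lies in $(1,2)$, so $E$ is globally generated and has no line subbundle of degree at least $2$. It follows that, as sections of $E$, the section $\psi_z$ vanishes only at $z$, the section $\psi_y$ vanishes only at $y$, and the two are generically independent. Together with $n-1$ general sections they generate $E$. Indeed, failure at a point has codimension at least two where $\psi_y,\psi_z$ are independent, and codimension one at the finitely many other points.

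Let $W$ be the span of these $n+1$ sections. Then $V:=W^{\vee}$ is a $g^n_{n+e}$ on $J$ with $M_V=E^{\vee}$. Since $\psi_z$ and $\psi_y$ vanish at $z$ and $y$, they are the functionals $\ev_z$ and $\ev_y$, up to scalars. Let $M$ be the resulting bundle of Type I or II.

\vskip 4pt
\emph{Step 3: stability.} A rational section $\tau$ of $M_V=\pi_*\mathcal N^{\vee}$ has coordinates $\tau_j(\zeta):=\tau(t^j\zeta)$, for $j\in\ZZ/n$, which we measure in the dual norm. We have $\ev_z(\tau)=\psi_z(\zeta)\cdot\tau_0'$, where
$$\tau_0':=\tau_0+\sum_{j\neq 0}\frac{\psi_z(t^j\zeta)}{\psi_z(\zeta)}\,\tau_j.$$
The coefficients in this sum are regular at all points of position $0$, since $c_z\not\equiv 0$. By \eqref{eq:peak} they have norm less than one there. The same applies to $\ev_y$ at position $\varrho$. For Type II this amounts to a change of the coordinate $\tau_1$ at position $0$.

Thus at each position $\xi$ there are coordinates $\tau'_j$, obtained from the $\tau_j$ by a regular matrix at distance less than one from the identity, in which the valuations at all points of position $\xi$ are diagonal. The total weight of $\tau_j'$ at these points is $\alpha$ if $\xi+j\equiv 0$, is $\beta$ if $\xi+j\equiv\varrho \pmod n$, and is zero otherwise.

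Let $F\subseteq M$ have dimension $s>0$ and Pl\"ucker coordinates $\sigma_I$, for $I\subseteq\ZZ/n$. Let $D:=\sum_a v_a(\sigma)\cdot a$, so that $\deg D=\deg F$. Put $f_I:=\log\|\sigma_I\|$ and $f:=\max_I f_I$. Then $f_{I+1}(\xi)=f_I(\xi+1)$, so $f$ is $1$-periodic. Away from their breaks, all these functions have second derivative $s(1+\eps)$.

If $f_I(\xi)=f(\xi)$, passing to the coordinates $\tau_j'$ does not change $f_I$ near $\xi$. By the slope formula and \eqref{eq:D}, the slope of $f_I$ then jumps at $\xi$ by at least $D[\xi]$, and so does the slope of $f$. Integrating $f''$ over one period gives
$$\deg F\leq -s(1+\eps).$$
Taking $F=M$ and using \eqref{eq:deg}, we see that $M$ is regular. Hence it is strongly semistable.

Suppose that equality holds for some $s<n$. Then the slope of $f$ jumps by exactly $D[\xi]$ at every $\xi$. At each of its zeros, the piecewise affine function $f_I-f\leq 0$ is therefore convex, so it vanishes nearby. Hence the collection $\cB$ of sets $I$ with $f_I(\xi)=f(\xi)$ does not depend on $\xi$, and it is invariant under $I\mapsto I+1$. In particular, $\cB$ contains sets $I$ and $I'$ with
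$$I\cap\{0,1\}=\{0\}\qquad\text{and}\qquad I'\cap\{0,1\}=\{1\}.$$
Comparing the jumps of the slope of $f_I=f_{I'}$ at $0$, we find $\alpha\in\ZZ[1/p]$ for Type I, and $\alpha-\beta\in\ZZ[1/p]$ for Type II. Both are impossible, because $\alpha$ is irrational and $\alpha+\beta$ is rational.
\end{proof}

\section{The proof of strong stability for $d\leq 2r$}

\begin{prop}\label{prop:ind}
Let $(g,e,n,\alpha,\beta)$ be admissible, with $g\geq 2$. Then a very general bundle of Type I or Type II is regular and strongly stable.
\end{prop}

\begin{proof}
By induction and Proposition \ref{prop:tate}, we may assume the conclusion for Type II in genus $g-1$. As $\alpha$ is irrational, there is an integer $m\geq 1$ with $\alpha':=1+\alpha-m\eps\in(0,\eps)$. The tuple $(g-1,e-1,n-m,\alpha',\beta)$ is admissible. We apply Case B of Section \ref{sec:handle}, with $(\alpha',\eps-\alpha)$ as the pair of parameters in \eqref{eq:sum}.

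Let $\gamma$ be the prescribed coefficient of $z$ in $B$. Take a very general non-special series $(L',V')$ of dimension $n-m$ and degree $n-m+e-1$, on a very general curve $C$ of genus $g-1$. Mark very general points $P$ and $Q$ on $C$, as well as a very general counterpart of each of the marked points other than $z$. Let $\bar B$ be the counterpart of $B-\gamma z$, and put $\bar A:=\alpha \bar x$. For Type I we thus have $\bar y=\bar x$ and $\bar B=0$. In both cases,
$$M':=M_{V'}\langle\alpha'P\to Q\rangle\bigl\langle \bar B+\gamma(1-\xi_0)P+\gamma\xi_0Q\to \bar y\bigr\rangle$$
is of Type II. It is therefore regular and strongly stable, of rank at least $2$.

Put $\bar L:=L'(P)$. Then $H^1(\bar L(-P-Q))=0$, since $Q$ is not a base point of $L'$. Choose a basis $\bar s_l$ of $V'\subseteq H^0(\bar L)$, indexed by $\{m\}\sqcup\Lambda'$, in which only $\bar s_m$ is nonzero at $Q$ and only $\bar s_*$ is nonzero at $\bar y$. As $H^1(L')=0$, there is a section $\bar s_0$ of $\bar L$ which is nonzero at $P$. Adjusting it by $V'$, we make it vanish at $Q$ and at $\bar y$.

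Propositions \ref{prop:handle} and \ref{prop:stable} now produce a non-special $g^n_{n+e}$ on a curve of genus $g$, for which $M_V\langle\alpha x\to z\rangle\langle B\to y\rangle$ is regular and strongly stable. We conclude by Lemma \ref{lm:open}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $d\leq 2r$]
Put $e:=d-r\leq r$. The inequality $\rho(g,r,d)\geq 0$ reads $g\leq e+e/r$. Thus either $g\leq e$, or else $(g,d)=(r+1,2r)$. The latter is the case of canonical curves, which is covered by \cite[Theorem 1.5(1)]{FL}.

Assume $g\leq e$, and set $\eps:=e/r$ and $m:=\lfloor 1/\eps\rfloor$. Then $1-(m-1)\eps\in[\eps,2\eps)$, so there are irrational numbers $\alpha,\beta\in(0,\eps)$ satisfying \eqref{eq:sum}. With $n:=r-m+1$, the tuple $(g-1,e-1,n,\alpha,\beta)$ is admissible. If $g=2$, then $d<2r$ by hypothesis, so $\eps<1$, and the inequality $n\eps\geq 1+\eps$ gives $n\geq 3$.

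By Propositions \ref{prop:tate} and \ref{prop:ind}, a very general bundle of Type I
$$M'=M_{V'}\langle\alpha P\to Q\rangle\langle\beta Q\to P\rangle$$
with these invariants is regular and strongly stable. Its line bundle $\bar L$ is non-special and separates $P$ from $Q$, so $H^1(\bar L(-P-Q))=0$. Case A of Propositions \ref{prop:handle} and \ref{prop:stable} yields a base point free non-special $g^r_d$ on a curve of genus $g$, whose kernel bundle carries no weights and is strongly stable. Lemma \ref{lm:open} finishes the proof.
\end{proof}

\section{Strong stability of kernel bundles for $d>2r$}

We use \cite[Lemma 4.3]{FL}, which is proved by attaching a rational normal curve. It states that strong stability for BN curves in $\PP^r$ of genus $g'$ and degree $d-r$ implies strong stability in degree $d$ and every genus $g$ with $g'\leq g\leq g'+r+1$. Two families of cases are not reached in this way. To treat them, we adapt the argument given for canonical curves in \cite[Section 8]{FL}.

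\begin{lm}\label{lm:finite}
Let $(L,V)$ be a base point free $g^r_{d-r}$ on an elliptic curve $J$, such that $E:=M_V^{\vee}$ is strongly semistable. Suppose that each $\Fr_q^*E$ has only finitely many subbundles of its own slope. Then a very general BN curve of degree $d$ and genus $2\leq g\leq r+2$ has a strongly stable kernel bundle.
\end{lm}

\begin{proof}
Fix $q$, and choose general points $p_1,\ldots,p_{r+2}\in J$. Let $R\subseteq\PP^r$ be a rational normal curve through their images. Since $T_{\PP^r|R}\cong\OO_{\PP^1}(r+1)^{r}$, the curve $R$ determines an isomorphism $\phi_R\colon\PP E_{p_1}\to\PP E_{p_2}$. For $j\geq 3$, it sends the direction of $p_j$ to the direction of $p_j$. It sends the direction of $p_2$ to the tangent direction of $R$ at $p_2$.

This tangent direction is general as $R$ varies. Indeed, taking $p_2=(1:\cdots:1)$ and the other $p_j$ as coordinate points, $R$ is parametrized by $u\mapsto\bigl(1/(u-c_i)\bigr)_i$, and its tangent direction at $p_2$ is given by $(c_i)_i$. Hence the maps $\phi_{R'}^{-1}\phi_R$ are dense in the torus which fixes the directions of $p_3,\ldots,p_{r+2}$.

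Let $F\subseteq\Fr_q^*E$ be a nonzero proper subbundle of the same slope. Suppose that the Frobenius twist of $\phi_R$ carries $F_{p_1}$ to $F_{p_2}$ for all $R$. Then $F_{p_1}$ is invariant under the torus, so it contains the twisted direction of some $p_j$ with $j\geq 3$. This is impossible, because there are finitely many $F$ and the $p_j$ are general. For general $R$, therefore, no such $F$ is compatible with $\phi_R$.

Glue $J$ to $R$ at $p_1,\ldots,p_g$ only. We obtain a map $f$ of degree $d$ from a nodal curve of genus $g$ to $\PP^r$. Since $H^1(T_{\PP^r|J})=0$ and $H^1(\OO_{\PP^1}(r+1-g))=0$, we have $H^1(f^*T_{\PP^r})=0$, so $f$ deforms to a general BN curve.

If the pullback under $\Fr_q$ of the dual kernel bundle of that curve were not stable, we could specialize a destabilizing subbundle as in \cite[Proposition 2.3]{CLV}, see also \cite[Lemma 2.5]{FL}. The bundles on $J$ and on $R$ are semistable. We would thus obtain proper subbundles on both components, of the maximal slope, which agree at the nodes. The subbundle on $R$ is then constant, so the one on $J$ is compatible with $\phi_R$, a contradiction. Hence the pullback under each $\Fr_q$ is stable for a general BN curve, which proves the lemma.
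\end{proof}

\subsection{\boldmath The case $(g,d)=(2,3r)$.}
Let $E$ be a sum of $r$ line bundles of degree $2$ on an elliptic curve, whose pairwise differences are not torsion. It is generated by $r+1$ general sections, so $E=M_V^{\vee}$ for a $g^r_{2r}$. The subbundles of $\Fr_q^*E$ of the same slope are the partial sums. Thus Lemma \ref{lm:finite} applies.

\subsection{\boldmath The case $d=2r+1$.}
Here $\rho(g,r,d)\geq 0$ means $g\leq r+2$. Let $\pi\colon J'\to J$ be an \'etale cyclic cover of Tate curves of degree $r$, and let $E:=\pi_*\mathcal N$ with $\deg \mathcal N=r+1$. Then $E$ is strongly semistable and is generated by its $r+1$ sections, so $E=M_V^{\vee}$ for a $g^r_{r+1}$.

The bundle $\pi^*\Fr_q^*E$ is the sum of the Galois translates of $\mathcal N^q$. Let $H\subseteq\ZZ/r$ be the stabilizer of the class of $\mathcal N^q$. A Galois invariant subbundle of the same slope is determined by its intersection with the isotypic component $\mathcal N^q\otimes K^H$, that is, by a subspace of $K^H$ which is stable under a generator of $H$. This generator permutes the coordinate lines cyclically. It therefore has a cyclic vector, and so only finitely many invariant subspaces. Again Lemma \ref{lm:finite} applies.

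\subsection{\boldmath The end of the proof of Theorem \ref{thm:main}.}
We argue by induction on $d$. By what precedes, we may assume that $d\geq 2r+2$ and $(g,d)\neq(2,3r)$. Put $g':=\max\{2,g-r-1\}$ if $d\neq 3r$, and $g':=\max\{3,g-r-1\}$ if $d=3r$. Then $g'\leq g\leq g'+r+1$ and $(g',d-r)\neq(2,2r)$. Moreover $\rho(g',r,d-r)\geq 0$, because
$$\rho(g-r-1,r,d-r)=\rho(g,r,d),\qquad \rho(2,r,d-r)\geq 2,\qquad \rho(3,r,2r)=r(r-2)\geq 0.$$
The theorem holds for $(g',d-r)$ by induction, hence for $(g,d)$ by \cite[Lemma 4.3]{FL}. \hfill $\Box$

\end{document}
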